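\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Secretary Allocation with Subadditive Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial allocation in the \emph{secretary} model. Bidders with arbitrary, unknown valuations arrive in a uniformly random order, and each must be given a bundle of the remaining items on arrival. For submodular and XOS bidders the optimal competitive ratio is $1/e$, the same as for a single item. We prove that this guarantee does not extend to subadditive bidders: no online algorithm, whatever its running time, is better than $(1/e-2\cdot10^{-5})$-competitive. We complement this with a $1/25$-competitive algorithm, improving the ratio $1/240$ that follows from the recent single-sample prophet inequality of Chawla and Dang. A variant of the algorithm improves that prophet inequality itself, from $1/120$ to $1/41$.
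\end{abstract}

\section{Introduction}

A seller who meets her customers one at a time must part with goods before she knows who else will want them. When customers value goods in combination, an early sale has a further cost, since it may spoil a bundle that a later customer needs.

With a single good, this is a stopping problem, and it has two standard models. In the \emph{secretary} model the values are arbitrary and arrive in a uniformly random order. The best achievable fraction of the maximum value, called the \emph{competitive ratio}, is $1/e$ \cite{Dyn63,CDFS19}. In the \emph{prophet} model the values are drawn independently from known distributions, and the best ratio is $1/2$.

Both constants survive the passage to many goods for large classes of valuations. Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV13} obtained $1/e$ in the secretary model for submodular bidders. Their argument applies equally to XOS bidders, whose valuations are maxima of additive functions. Feldman, Gravin and Lucier \cite{FGL15} obtained $1/2$ for XOS bidders in the prophet model. This paper concerns the next class in the usual hierarchy, the \emph{subadditive} valuations, which satisfy $v(S\cup T)\le v(S)+v(T)$.

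\paragraph{Limits of online allocation.}
In the prophet model, Correa and Cristi \cite{CC23} showed that subadditive bidders admit a constant ratio, and Cristi and Zhang \cite{CZ26} recently showed that the optimal constant is below $1/2$ (see also \cite{KMRS26}). In their hard instance the one bidder whose valuation is not XOS arrives last, which cannot be arranged in the secretary model. Moreover, the known upper bounds for the prophet model are all above $1/e$. To our knowledge, the only upper bound known for the secretary model is the one for a single item.

\medskip
\noindent{\bf Main Question 1:} Is there a $1/e$-competitive secretary algorithm for subadditive bidders?

\medskip
We show that there is none.

\medskip
\noindent{\bf Theorem:} No secretary algorithm for subadditive bidders has a competitive ratio above $1/e-2\cdot 10^{-5}$.

\paragraph{Algorithms without priors.}
Chawla and Dang \cite{CD26} recently gave a $1/120$-competitive prophet inequality for subadditive bidders that uses one sample per bidder. It holds in the \emph{Game of Googol}, where every bidder has two adversarial valuations and a fair coin selects the sample. Pairing each valuation with the zero function turns such an algorithm into a secretary algorithm, at the loss of a factor $2$ (cf.\ \cite{DKLRS24}). Their work, which did not aim to optimize constants, therefore implies a ratio of $1/240$ for our problem.

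\medskip
\noindent{\bf Main Question 2:} How much of the optimal welfare can be guaranteed by using the random order directly?

\medskip
\noindent{\bf Theorem:} There is a $1/25$-competitive secretary algorithm for subadditive bidders.

\medskip
This answers the second question only in part, as the optimal constant remains undetermined. In Appendix~\ref{sec:sample} we adapt the algorithm to obtain a $1/41$-competitive single-sample prophet inequality.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & & Secretary & Prophet\\ \hline
XOS & LB & $\ge 1/e$ \cite{KRTV13} & $\ge 1/2$ \cite{FGL15}\\ \cline{2-4}
 & UB & $\le 1/e$ & $\le 1/2$\\ \hline
Subadditive & LB & $\ge 1/240$ (from \cite{CD26}) & $\ge 1/4$ \cite{KMRS26}\\
 & & $\ge 1/25$ [Theorem~\ref{thm:alg}] & \\ \cline{2-4}
 & UB & $\le 1/e-2\cdot10^{-5}$ [Theorem~\ref{thm:upper}] & $<1/2$ \cite{CZ26,KMRS26}\\ \hline
\end{tabular}
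\caption{Lower bounds (LB) and upper bounds (UB) on the optimal competitive ratio.}
\end{table}

\subsection{Our Techniques}

Our starting point is the work of Ezra, Feldman, Gravin and Tang \cite{EFGT20} on secretary matching. They condition on the unordered set on which a local optimum is computed, so that the newcomer is a uniformly random member of it. They then track availability by a recursion that depends on time alone. If each request involves $d$ resources, the request at time $t$ can be honored with probability $\alpha_t=1-d\sum_{u<t}\alpha_u/u$. The online problem thus becomes a control problem for a sequence of probabilities. Their upper bound for vertex arrivals likewise reduces every algorithm to such a sequence. For a single resource in continuous time, the control problem is
\begin{equation}\label{eq:control}
\text{maximize }\int_0^1\alpha(t)\dd t
\qquad\text{subject to}\qquad
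\alpha(t)+\int_0^t\frac{\alpha(u)}{u}\dd u\le 1,\quad \alpha\ge0 .
\end{equation}
Its value is $1/e$, attained by $\alpha^*(t)=1/(et)$ for $t\ge1/e$ and $\alpha^*(t)=0$ for $t<1/e$.

\paragraph{Upper bound.}
We build an instance on which every algorithm obeys a recursion of this kind, with $\alpha(t)$ being the \emph{fraction of a bundle} that a bidder receives rather than a probability. Each bundle is spread thinly over many competitors. The recursion then holds in almost every run, and not merely in expectation, so an algorithm cannot escape it by correlating its decisions. If a fraction $x$ of a bundle is worth $\varphi(x)$, the objective becomes $\int\varphi(\alpha)$.

For an XOS valuation, $\varphi(1)=1$ forces $\varphi(x)\ge x$. Subadditivity allows $\varphi(x)<x$ above $1/2$, provided there is a matching surplus below $1/2$. The solution $\alpha^*$ never takes a value in $(0,1/e)$, so it misses much of the surplus and loses on balance. A stability argument shows that departing from $\alpha^*$ cannot recover the loss. This argument covers policies that depend on the numerical values, so we do not need the Ramsey reduction to ordinal algorithms used in \cite{CDFS19,EFGT20}.

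\paragraph{Lower bound.}
Each bidder requests her bundle in a local optimum and assigns scores to its items. Each item then runs the classical secretary rule on the scores. Two ingredients come from Chawla and Dang \cite{CD26}: the score generator, and the idea of giving each bidder an independent half of a common pool on which to compute her local optimum. We bound the conflict between two requests by the conditioning argument above.

The probability that an item is available says little about the value of a subadditive bidder. We therefore show that a few identically distributed copies of the available set cover all items, where the number of copies depends on time alone. The case of two copies is the mirror argument of \cite{CC23}. Allowing more copies lets us keep selling for longer. Finally, we choose the phase lengths so that the score surplus of the early bidders pays for the conflicts of the late ones.

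\subsection{Related work}

Feige \cite{Fei09} introduced covering by identically distributed sets in his offline $1/2$-approximation for subadditive welfare. In the prophet model, the ratio $\Omega(1/\log\log m)$ for $m$ items \cite{DKL20} was improved to $1/6$ by \cite{CC23}, and that guarantee was made efficient in \cite{MNP26}. Kroll, MacRury, Reiffenh\"auser and Sundaram \cite{KMRS26} obtained $1/4$, together with an upper bound of about $0.46$. They also report a bound of about $0.444$ announced by Cristi and Zhang.

Single-sample prophet inequalities, and their connection to secretary algorithms, originate in \cite{AKW14}. One sample gives the optimal ratio for one item \cite{RWW20} and a constant ratio for XOS bidders \cite{DKLRS24}.

Several recent papers ask which secretary problems retain the constant $1/e$. Matroids admit a constant ratio \cite{Sin26}, and linear matroids admit $1/e$ \cite{BDLSV26}; see also \cite{Hua26}. The knapsack secretary problem does not admit $1/e$ \cite{BCFT26,GPP26}. Problem \eqref{eq:control} is a continuous form of the linear program of Buchbinder, Jain and Singh \cite{BJS14}, and Claim~\ref{cl:linear} below uses the corresponding dual solution.

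\section{Model and Preliminaries}

There are $n$ bidders and a set $M$ of $m$ items. Bidder $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ that is monotone and subadditive, with $v_i(\varnothing)=0$. An allocation gives the bidders disjoint bundles $A_i$, and its welfare is $\sum_i v_i(A_i)$. The maximum welfare is denoted by $\opt$. For $q\in\mathbb R^M$ and $S\subseteq M$ we write $q(S)=\sum_{j\in S}q_j$.

\paragraph{Random arrival}
The valuations are fixed in advance, and the algorithm knows only $n$ and $M$. The bidders arrive in a uniformly random order. When a bidder arrives, the algorithm learns her name and valuation, and irrevocably gives her a set of unsold items. The algorithm is \emph{$\rho$-competitive} if its welfare $\alg$ satisfies $\E[\alg]\ge\rho\cdot\opt$ on every instance. We place no limit on computation.

\paragraph{Local optima}
For every set $S$ of bidders, fix an optimal allocation $(O_i(S))_{i\in S}$ of $M$ among them, and let $\opt(S)$ be its welfare. Ties are broken by the bidders' names, so this allocation does not depend on the arrival order. Anonymous bidders can be given distinct names at random.

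\paragraph{Scores}
The following lemma is due to Chawla and Dang, who build on a bidding argument of \cite{FFGL13}. We include the proof for completeness.

\begin{lemma}[\cite{CD26}]\label{lem:score}
Let $\eps\in(0,1/2)$. For every valuation $v$ and bundle $T$ there is a finitely supported distribution $\mathcal G_\eps(v,T)$ over vectors $q\in\mathbb R^M_{\ge0}$ that vanish outside $T$, such that for every $p\in\mathbb R^M_{\ge0}$,
\[
\E\big[v(\{j\in T:q_j>p_j\})\big]\ \ge\ \big(\tfrac12-\eps\big)v(T)+\E[q(T)]-p(T).
\]
\end{lemma}

\begin{proof}
If $v(T)=0$, take $q=0$. Otherwise let $\eta=\eps v(T)/|T|$ and $G=\{0,\eta,\dots,\lceil v(T)/\eta\rceil\eta\}^T$. For $x,y\in G$ put
\[
U(x,y)=v(\{j\in T:x_j\ge y_j\})-x(T)+y(T).
\]
Subadditivity gives $U(x,y)+U(y,x)\ge v(T)$. Against any distribution of $y$, an independent copy $x$ therefore earns at least $v(T)/2$ in expectation. By the minimax theorem, some random $x\in G$ satisfies $\E[U(x,y)]\ge v(T)/2$ for all $y\in G$. Taking $y=0$ shows that $\E[x(T)]\le v(T)/2$.

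Set $q_j=x_j+\eta$ on $T$, so that $q(T)=x(T)+\eps v(T)$. If $p(T)\ge v(T)$, the claimed lower bound is at most $0$. Otherwise, round the coordinates of $p$ in $T$ down to obtain $y\in G$. Since $x_j\ge y_j$ implies $q_j>p_j$, the left side is at least $v(T)/2+\E[x(T)]-y(T)$. The lemma follows, as $y(T)\le p(T)$.
\end{proof}

\section{Secretary Allocation with Subadditive Bidders}\label{sec:alg}

This section presents the $1/25$-competitive algorithm. We may assume that $40$ divides $n$, since the algorithm can insert bidders with the zero valuation at uniformly random positions.

The first $2c$ bidders form a \emph{pool} and receive nothing. We call the later arrivals \emph{rounds}, and write $i_t$ for the bidder of round $t$. In each round, the algorithm computes a local optimum for $i_t$ and a random half of the pool, and draws scores for her bundle. The first $a$ rounds only set the scores to beat. After that, an item is sold to the first bidder whose score for it exceeds all earlier scores.

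\begin{algorithm}[ht]
\caption{$1/25$-competitive allocation (for $c=14n/40$, $a=3n/40$, $\eps=1/200$)}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $B$ be the set of the first $2c$ bidders
\FOR{$t=1,\dots,n-2c$}
\STATE Draw a uniformly random $C_t\subseteq B$ of size $c$, and let $S_t=C_t\cup\{i_t\}$
\STATE Let $T_t=O_{i_t}(S_t)$, and draw $q_t\sim\mathcal G_\eps(v_{i_t},T_t)$
\STATE Let $p_{t,j}=\max_{u<t}q_{u,j}$ for every item $j$ (with $p_1=0$)
\STATE Let $W_t=\{j\in T_t:q_{t,j}>p_{t,j}\}$
\IF{$t>a$}
\STATE Give $i_t$ the set $A_t$ of unsold items in $W_t$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} is $1/25$-competitive for subadditive bidders.
\end{theorem}

Given the pool, the other bidders are uniformly ordered. Every round produces $(T_t,q_t)$ from $(B,i_t)$ by the same procedure, with fresh coins. Hence the triples $(i_t,T_t,q_t)$ are exchangeable, and the quantities
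\[
V=\E[v_{i_t}(T_t)]\qquad\text{and}\qquad Q=\E[q_t(T_t)]=\E[q_t(M)]
\]
do not depend on $t$. The set $S_t$ is a uniform set of $c+1$ bidders, and $i_t$ is a uniform member of it. Restricting the global optimum to $S_t$ gives
\begin{equation}\label{eq:V}
V=\frac{\E[\opt(S_t)]}{c+1}\ge\frac{\opt}{n}.
\end{equation}

We need two lemmas. The first bounds the conflict between two rounds, and the second accounts for the items that are already sold.

\begin{lemma}\label{lem:conflict}
For any two rounds $u\ne t$, it holds that $\E[q_u(T_t)]\le \frac2c\,Q$.
\end{lemma}

\begin{proof}
Condition on $i_u$, $C_u$ and the unordered set $S_t$. Note that $i_u\notin S_t$ and $i_t\in S_t\setminus C_u$. The joint distribution of $(i_u,C_u,i_t,C_t)$ is invariant under all permutations of the bidders. A permutation that moves only members of $S_t\setminus C_u$ preserves the conditioning. Therefore $i_t$ is uniform in $S_t\setminus C_u$. This remains true if we also condition on $q_u$, which depends only on $(i_u,C_u)$ and fresh coins.

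The allocation $(O_i(S_t))_{i\in S_t}$ is now fixed, and it gives item $j$ to at most one bidder. With $Z=|C_t\setminus C_u|=|S_t\setminus C_u|-1$, we obtain
\[
\Prb[j\in T_t\mid i_u,C_u,q_u,S_t]\le\frac1{Z+1}.
\]
Given $(B,i_u,C_u,q_u)$, the variable $Z$ is hypergeometric, and the expectation of $1/(Z+1)$ is
\[
\sum_{z=0}^c\frac{\binom cz\binom c{c-z}}{(z+1)\binom{2c}c}
=\sum_{z=0}^c\frac{\binom{c+1}{z+1}\binom c{c-z}}{(c+1)\binom{2c}c}
=\frac{\binom{2c+1}{c+1}}{(c+1)\binom{2c}c}
=\frac{2c+1}{(c+1)^2}\le\frac2c .
\]
Thus $\Prb[j\in T_t\mid q_u]\le 2/c$. Multiply by $q_{u,j}$, take expectations, and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $a<t\le ka$ for an integer $k$, then $\E[v_{i_t}(A_t)]\ge\frac1k\E[v_{i_t}(W_t)]$.
\end{lemma}

\begin{proof}
For a set $I\subseteq[t-1]$ of size $a$, let
\[
F(I)=\{j\in M:\ \max_{u\in I}q_{u,j}=p_{t,j}\}.
\]
If $j\in F([a])$, then no score for $j$ in rounds $a+1,\dots,t-1$ exceeds all earlier scores, so $j$ is unsold. Hence $A_t\supseteq W_t\cap F([a])$.

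Choose sets $I_1,\dots,I_k$ of size $a$, possibly overlapping, whose union is $[t-1]$. The sets $F(I_r)$ cover $M$, so
\[
v_{i_t}(W_t)\le\sum_{r=1}^k v_{i_t}(W_t\cap F(I_r)).
\]
Permuting the first $t-1$ triples changes neither $i_t$ nor $W_t$. By exchangeability, each term on the right has the same expectation as $v_{i_t}(W_t\cap F([a]))$, which is at most $v_{i_t}(A_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Given $(i_t,T_t,p_t)$, the vector $q_t$ has distribution $\mathcal G_\eps(v_{i_t},T_t)$. Also, $p_t(T_t)\le\sum_{u<t}q_u(T_t)$. Lemmas~\ref{lem:score} and~\ref{lem:conflict} therefore give
\[
\E[v_{i_t}(W_t)]\ge\big(\tfrac12-\eps\big)V+\Big(1-\frac{2(t-1)}c\Big)Q .
\]
There are $n-2c=4a$ rounds. For $k=2,3,4$, apply Lemma~\ref{lem:cover} to the rounds $(k-1)a<t\le ka$, over which the average of $t-1$ is at most $(k-\frac12)a$. Since $2a/c=3/7$,
\begin{align*}
\E[\alg]
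&\ge\sum_{k=2}^4\frac ak\left[\big(\tfrac12-\eps\big)V+\Big(1-\frac37\big(k-\tfrac12\big)\Big)Q\right]\\
&=\frac{13a}{12}\big(\tfrac12-\eps\big)V+\Big(\frac{13}{12}-\frac{59}{56}\Big)aQ .
\end{align*}
The last term is nonnegative. By \eqref{eq:V},
\[
\E[\alg]\ge\frac{13}{12}\cdot\frac3{40}\cdot\frac{99}{200}\cdot\opt\ge\frac{\opt}{25}. \qedhere
\]
\end{proof}

\noindent{\bf Remark:} The algorithm takes exponential time. Chawla and Dang \cite{CD26} show that a generator as in Lemma~\ref{lem:score} requires exponentially many value and demand queries in general. We do not know whether a constant ratio is achievable with polynomially many queries.

\section{Upper Bound for Subadditive Bidders}

We now prove our main result.

\begin{theorem}\label{thm:upper}
Every secretary algorithm for subadditive bidders has competitive ratio at most $1/e-2\cdot10^{-5}$.
\end{theorem}

The proof has three parts.
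\begin{enumerate}
\item We define a deterministic \emph{fluid} variant of the problem (Section~\ref{sec:fluid}).
\item We show that the value of the fluid variant bounds every competitive ratio (Section~\ref{sec:reduction}).
\item We bound that value by $1/e-2\cdot10^{-5}$ (Section~\ref{sec:fluidbound}).
\end{enumerate}

\subsection{The Fluid Variant}\label{sec:fluid}

Let $\delta=1/600$, and define
\[
g(x)=\begin{cases}x&0\le x\le\frac14,\\ \frac12-x&\frac14\le x\le\frac34,\\ x-1&\frac34\le x\le1,\end{cases}
\qquad\qquad
\varphi(x)=\begin{cases}x+\delta g(x)&0\le x\le1,\\ 1&x\ge1.\end{cases}
\]
The function $g$ is $1$-Lipschitz. The function $\varphi$ is nondecreasing and $2$-Lipschitz, with $\varphi(0)=0$.

\begin{claim}\label{cl:subadd}
For all $x,y\ge0$, it holds that $\varphi(x+y)\le\varphi(x)+\varphi(y)$.
\end{claim}

\begin{proof}
If $x+y>1$, decrease $x$ and $y$ until their sum is $1$. This leaves the left side unchanged and does not increase the right side. So assume $z=1-x-y\ge0$. Since $g(1-z)=-g(z)$, we must show that $g(x)+g(y)+g(z)\ge0$, which is symmetric in $x,y,z$.

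If all three numbers are at most $1/2$, every term is nonnegative. Otherwise we may assume $z>1/2$. Then $x+y<1/2$, and $g(x)+g(y)\ge g(x+y)=-g(z)$, because $g$ is concave on $[0,\frac12]$ and $g(0)=0$.
\end{proof}

Consider a sequence $\alpha=(\alpha_h)_{h\in\mathbb Z}$ of nonnegative measurable functions on $[0,1]$ that is periodic in $h$. A bar denotes the average over one period. Define
\[
(K\alpha)_h(t)=\sum_{r\ge1}\int_0^t(1-u)^{r-1}\alpha_{h-r}(u)\dd u .
\]
We call $\alpha$ a \emph{fluid policy} if
\begin{equation}\label{eq:fluid}
\alpha_h(t)+(K\alpha)_h(t)\le1\qquad\text{for all }h\in\mathbb Z\text{ and }t\in[0,1].
\end{equation}
Its value is $\val(\alpha)=\int_0^1\overline{\varphi(\alpha)}(t)\dd t$. Let $\Phi$ be the supremum of the values of all fluid policies.

In the reduction, $h$ indexes a scale of values. The number $\alpha_h(t)$ is the fraction of her bundle received by a bidder of scale $h$ who arrives at time $t$, and $(K\alpha)_h(t)$ is the fraction already sold to lower scales. Since $\sum_{r\ge1}(1-u)^{r-1}=1/u$, every nonnegative periodic sequence satisfies
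\begin{equation}\label{eq:avg}
\overline{K\alpha}(t)=\int_0^t\frac{\bar\alpha(u)}u\dd u .
\end{equation}
For policies that do not depend on $h$, condition \eqref{eq:fluid} is thus the constraint in \eqref{eq:control}.

\subsection{Reduction: From Online Algorithms to Fluid Policies}\label{sec:reduction}

Fix $\xi\in(0,1/10)$. We choose the following parameters in order.
\begin{itemize}
\item A positive integer $R$ with $2(1-\xi)^R/\xi\le\xi$, and an integer $L\ge R/\xi$.
\item The numbers $\beta=3L/\xi$ and $\gamma=\xi/(8L^2)$.
\item A large integer $N$, specified in Step 3.
\item The number $m$ of items, sufficiently large in terms of all the above.
\end{itemize}
The notation $o(\cdot)$ refers to $m\to\infty$ with the other parameters fixed.

\paragraph{Step 1: A distribution over instances.}
There are $n=LN$ bidders $(h,b)\in[L]\times[N]$, and we call $h$ the \emph{level} of the bidder. Every item $j$ has a \emph{height} $H_j\in[L]$, with $\Prb[H_j\ge h]=\beta^{1-h}$ for $h\in[L]$. It also has a uniform \emph{label} $\ell_{j,h}\in[N]$ for each level $h$. All heights and labels are independent. For the bidder $i=(h,b)$, let
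\[
D_i=\{j:H_j\ge h,\ \ell_{j,h}=b\},\qquad
d_h=\E|D_i|=\frac{m\beta^{1-h}}N,\qquad
v_i(S)=\varphi\Big(\frac{|S\cap D_i|}{d_h}\Big).
\]
These valuations are monotone, and they are subadditive by Claim~\ref{cl:subadd}.

Suppose that every item $j$ is given to the bidder $(H_j,\ell_{j,H_j})$. A bidder of level $h$ then receives a binomial number of items from her set, with mean at least $(1-1/\beta)d_h$. By the law of large numbers,
\begin{equation}\label{eq:opt}
\E[\opt]\ge n\,\varphi(1-1/\beta)-o(1)\ge n(1-2/\beta)-o(1)\ge(1-\xi)n .
\end{equation}

\paragraph{Step 2: A recursion that holds in almost every run.}
Generate the arrival order from independent uniform times $\tau_i\in[0,1]$, independent of the instance. Let $F_h(u)$ be the fraction of the level-$h$ bidders that arrive by time $u$. For bidders $i'$ and $i$ of levels $h'$ and $h$, write $i'\prec i$ if $h'<h$ and $\tau_{i'}<\tau_i$. In that case let
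\[
\pi(i',i)=\prod_{h'<f<h}\big(1-F_f(\tau_{i'})\big).
\]
Fix an online algorithm. Let $X_i$ be the set of items of $D_i$ that it gives to bidder $i$, and let $x_i=|X_i|/d_h$, where $h$ is the level of $i$. Then $\alg=\sum_i\varphi(x_i)$.

\begin{lemma}\label{lem:path}
Fix distinct arrival times and the coins of the algorithm. With probability at least $1-\xi$ over the instance, every bidder $i$ satisfies
\begin{equation}\label{eq:path}
x_i+\frac1N\sum_{i'\prec i}\pi(i',i)\,x_{i'}\le1+\xi .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i'=(h',b')\prec i=(h,b)$, and write $\pi=\pi(i',i)$. Condition on the sets $D_k$ of all bidders $k$ that arrive by time $\tau_{i'}$, including $i'$. This determines $X_{i'}$. The items remain independent, because the conditioning specifies a separate event for each item.

Call an item of $D_{i'}$ \emph{fresh} if it lies in none of these sets $D_k$ of level greater than $h'$. For a fresh item $j$, the conditioning consists of three things: the event $H_j\ge h'$, restrictions on the labels at levels up to $h'$, and the event $E_j$ that $j$ lies in no revealed set of a higher level. The labels at levels up to $h'$ are independent of the height and of the higher labels. Therefore the conditional probability that $j\in D_i$ equals
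\[
\Prb[j\in D_i\mid H_j\ge h',E_j]\ \ge\ \Prb[j\in D_i\text{ and }E_j\mid H_j\ge h'].
\]
Bidder $i$ has not arrived by time $\tau_{i'}$. So the event on the right occurs whenever $H_j=h$, $\ell_{j,h}=b$, and none of the bidders $(f,\ell_{j,f})$ with $h'<f<h$ has arrived by that time. Each fresh item thus belongs to $D_i$ with conditional probability at least
\begin{equation}\label{eq:fresh}
(1-1/\beta)\,\beta^{h'-h}\,\pi/N .
\end{equation}

By Chebyshev's inequality, a sum of at most $m$ independent indicators is within $m^{2/3}$ of its mean, except with probability at most $m^{-1/3}$. We apply this to the following counts:
\begin{enumerate}
\item for each bidder, the size of her set;
\item for each bidder, the number of items in her set whose height exceeds her level;
\item for each pair $i'\prec i$, under the conditioning above, the number of fresh items of $X_{i'}$ that lie in $D_i$.
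\end{enumerate}
All these estimates hold together, except with probability at most $(2n+n^2)m^{-1/3}\le\xi$. Assume that they do.

The first estimate gives $x_{i'}\le1+o(1)$. An item of $D_{i'}$ that is not fresh has height greater than $h'$. By the second estimate, $X_{i'}$ therefore contains at least $(x_{i'}-1/\beta)d_{h'}-m^{2/3}$ fresh items. Since $\beta^{h'-h}d_{h'}=d_h$, the third estimate and \eqref{eq:fresh} give
\[
\frac{|X_{i'}\cap D_i|}{d_h}
\ge\frac\pi N\Big(1-\frac1\beta\Big)\Big(x_{i'}-\frac1\beta\Big)-o(1)
\ge\frac1N\Big(\pi x_{i'}-\frac3\beta\Big).
\]
The error terms are uniform over the arrival times and the algorithm.

The set $X_i$ and the sets $X_{i'}\cap D_i$, for $i'\prec i$, are disjoint subsets of $D_i$. There are at most $(L-1)N$ such bidders $i'$, and $|D_i|\le(1+1/\beta)d_h$. Hence the left side of \eqref{eq:path} is at most $1+1/\beta+3(L-1)/\beta\le1+\xi$.
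\end{proof}

\paragraph{Step 3: Extracting a fluid policy.}
For $t\in(0,1]$, let $i(h,t)$ be the $\lceil tN\rceil$-th bidder of level $h$ to arrive. Call the arrival times \emph{regular} if they are distinct and
\[
|F_h(t)-t|\le\gamma\quad\text{and}\quad|\tau_{i(h,t)}-t|\le\gamma
\qquad\text{for all }h\in[L],\ t\in(0,1].
\]
By the Glivenko--Cantelli theorem, we can choose $N$ so that the times are regular with probability at least $1-\xi$.

\begin{lemma}\label{lem:extract}
If the arrival times are regular and \eqref{eq:path} holds for every bidder, then $\alg\le(\Phi+8\xi)n$.
\end{lemma}

\begin{proof}
For $h\in[L]$, put $z_h(t)=x_{i(h,t)}$ if $h\le L-R$ and $t>\xi$, and put $z_h(t)=0$ otherwise. Extend $z$ to all $h\in\mathbb Z$ with period $L$. By \eqref{eq:path}, all $x_i$ are at most $2$.

Fix $h\in[L]$ and $t\in(0,1]$, and let $i=i(h,t)$. We bound the terms of $(Kz)_h(t)$ in two groups.

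First let $r<h$. If $0<u<t-2\gamma$, regularity gives $i(h-r,u)\prec i$. Each of the $r-1$ factors of $\pi(i(h-r,u),i)$ lies in $[0,1]$ and is within $2\gamma$ of $1-u$. Hence $(1-u)^{r-1}\le\pi(i(h-r,u),i)+2L\gamma$. The remaining values of $u$ contribute at most $4\gamma$ to the integral. Each bidder of level $h-r$ corresponds to an interval of values of $u$ of length $1/N$, so
\[
\int_0^t(1-u)^{r-1}z_{h-r}(u)\dd u
\le\frac1N\sum_{\substack{i'\prec i\\ i'\text{ of level }h-r}}\pi(i',i)\,x_{i'}+4L\gamma+4\gamma .
\]
Summed over $r<h$, the error terms total at most $8L^2\gamma=\xi$.

Next let $r\ge h$. The last $R$ functions of each period vanish, so only $r>R$ can contribute. Since $z$ vanishes on $[0,\xi]$, these terms total at most $2\sum_{r>R}(1-\xi)^{r-1}=2(1-\xi)^R/\xi\le\xi$.

Together with \eqref{eq:path}, these bounds give $z_h(t)+(Kz)_h(t)\le1+3\xi$. Therefore $\alpha=z/(1+3\xi)$ is a fluid policy, and $0\le z-\alpha=3\xi\alpha\le3\xi$. The pairs $(h,t)$ at which we set $z$ to zero form at most a fraction $R/L+\xi\le2\xi$ of $[L]\times(0,1]$. As $\varphi$ is $2$-Lipschitz and at most $1$,
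\[
\frac{\alg}n=\frac1L\sum_{h=1}^L\int_0^1\varphi(x_{i(h,t)})\dd t\le\val(\alpha)+6\xi+2\xi\le\Phi+8\xi. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:reduction}
If there is a $\rho$-competitive secretary algorithm for subadditive bidders, then $\rho\le\Phi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:path} and the choice of $N$, the hypotheses of Lemma~\ref{lem:extract} fail with probability at most $2\xi$. We always have $\alg\le n$, so $\E[\alg]\le(\Phi+10\xi)n$. On the other hand, averaging the competitive guarantee over the instance and using \eqref{eq:opt} gives $\E[\alg]\ge\rho(1-\xi)n$. Now let $\xi\to0$.
\end{proof}

\subsection{An Upper Bound for the Fluid Variant}\label{sec:fluidbound}

\begin{theorem}\label{thm:fluid}
Every fluid policy has value at most $1/e-2\cdot10^{-5}$.
\end{theorem}

\begin{proof}
Fix a fluid policy $\alpha$. We compare it with the policy that uses, at every level, the function
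\[
\alpha^*(t)=\begin{cases}0&t<1/e,\\ 1/(et)&t\ge1/e.\end{cases}
\]
For $t\ge1/e$ we have $(K\alpha^*)_h(t)=\int_{1/e}^t\frac{\dd u}{eu^2}=1-\frac1{et}$. Thus $\alpha^*$ sells nothing before time $1/e$ and satisfies \eqref{eq:fluid} with equality afterwards. We measure the failure of $\alpha$ to do the same by its \emph{defect}
\[
\sigma_h(t)=\begin{cases}\alpha_h(t)&t<1/e,\\ 1-\alpha_h(t)-(K\alpha)_h(t)&t\ge1/e.\end{cases}
\]
Note that $0\le\sigma_h(t)\le1$. By \eqref{eq:fluid} and \eqref{eq:avg}, we have $\int_0^1\bar\alpha(u)u^{-1}\dd u\le1$, so all the integrals below are finite. Define the weights
\[
\lambda(t)=\begin{cases}\dfrac1{et}-1&t<1/e,\\[2mm] 1+\ln t&t\ge1/e,\end{cases}
\qquad\qquad
w(t)=\begin{cases}1+\dfrac{e^2-1}{2et}&t<1/e,\\[2mm] \dfrac{1+t^2}{2t^2}&t\ge1/e.\end{cases}
\]
Both are nonnegative. The first claim computes what the defect costs in the linear part of the objective.

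\begin{claim}\label{cl:linear}
$\displaystyle\int_0^1\bar\alpha=\frac1e-\int_0^1\lambda\bar\sigma$.
\end{claim}

\begin{proof}
By \eqref{eq:avg}, for $t\ge1/e$,
\[
\bar\alpha(t)+\int_0^t\frac{\bar\alpha(u)}u\dd u+\bar\sigma(t)=1 .
\]
Multiply by $1+\ln t$ and integrate over $[1/e,1]$, using $\int_u^1(1+\ln t)\dd t=-u\ln u$. The right side becomes $1/e$. For $u\ge1/e$, the coefficient of $\bar\alpha(u)$ is $(1+\ln u)-\ln u=1$. For $u<1/e$, it is $1/(eu)=1+\lambda(u)$, and there $\bar\alpha=\bar\sigma$.
\end{proof}

The second claim shows that a policy with a small defect is close to $\alpha^*$ level by level. Let $Y(t)$ be the average of $|\alpha_h(t)-\alpha^*(t)|$ over one period.

\begin{claim}\label{cl:stable}
$\displaystyle\int_0^1Y\le\int_0^1w\bar\sigma$.
\end{claim}

\begin{proof}
Let $y_h=\alpha_h-\alpha^*$. For $t\ge1/e$ we have $y_h(t)+(Ky)_h(t)+\sigma_h(t)=0$, and so $|y_h(t)|\le(K|y|)_h(t)+\sigma_h(t)$. Averaging and applying \eqref{eq:avg} to $|y|$ gives
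\[
Y(t)-\int_0^t\frac{Y(u)}u\dd u\le\bar\sigma(t).
\]
Multiply by $w(t)$ and integrate over $[1/e,1]$. For $u\ge1/e$ we have $\int_u^1w=\frac{1-u^2}{2u}$, so the coefficient of $Y(u)$ is $\frac{1+u^2}{2u^2}-\frac{1-u^2}{2u^2}=1$. For $u<1/e$, the coefficient is $-\frac{e^2-1}{2eu}=1-w(u)$, and there $Y=\bar\sigma$. Rearranging proves the claim.
\end{proof}

Since $g$ is $1$-Lipschitz and $0\le\bar\sigma\le1$, the two claims give
\begin{equation}\label{eq:master}
\val(\alpha)\le\int_0^1\bar\alpha+\delta\int_0^1g(\alpha^*)+\delta\int_0^1Y
\le\frac1e+\delta\int_0^1g(\alpha^*)+\int_0^1(\delta w-\lambda)_+ ,
\end{equation}
where $x_+=\max\{x,0\}$. We evaluate the two remaining integrals. The first is negative, and the second is of order $\delta^2$.

On $[\frac1e,\frac4{3e}]$ we have $\alpha^*\ge\frac34$, and on $[\frac4{3e},1]$ we have $\frac14\le\alpha^*\le\frac34$. Hence
\begin{equation}\label{eq:first}
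\int_0^1g(\alpha^*)
=\int_{1/e}^{4/(3e)}\Big(\frac1{et}-1\Big)\dd t+\int_{4/(3e)}^1\Big(\frac12-\frac1{et}\Big)\dd t
=\frac12-\frac2e\Big(1-\ln\frac43\Big)<-0.024 .
\end{equation}

For the second integral, let $w_0=(e^2+1)/2<4.2$. We have $w\le w_0$ on $[1/e,1]$, and $w=w_0+(w_0-1)\lambda$ on $(0,1/e)$. Thus $w\le4.2(1+\lambda)$ everywhere. With $\kappa=4.2\,\delta=0.007$, this gives
\[
\delta w-\lambda\le \kappa-(1-\kappa)\lambda .
\]
For $0<s\le0.01$, the set $\{t:\lambda(t)<s\}$ is the interval $\big(\frac1{e(1+s)},e^{s-1}\big)$. Its length is
\[
\frac1e\Big(e^s-\frac1{1+s}\Big)\le\frac{2.01\,s}e\le0.74\,s .
\]
Since $\kappa/(1-\kappa)<0.01$, integrating over these level sets gives
\begin{equation}\label{eq:second}
\int_0^1(\delta w-\lambda)_+\le(1-\kappa)\int_0^{\kappa/(1-\kappa)}0.74\,s\dd s=\frac{0.37\,\kappa^2}{1-\kappa}<2\cdot10^{-5}.
\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:master}, we obtain
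\[
\val(\alpha)\le\frac1e-\frac{0.024}{600}+2\cdot10^{-5}=\frac1e-2\cdot10^{-5}. \qedhere
\]
\end{proof}

Theorem~\ref{thm:upper} follows from Theorems~\ref{thm:reduction} and~\ref{thm:fluid}.

\medskip
\noindent{\bf Remark:} Lemma~\ref{lem:path} holds for fixed arrival times. The upper bound therefore applies even to an algorithm that knows the distribution of Step 1 and is told the order of the bidders' names in advance. We have not optimized the size of the gap.

\appendix

\section{Extension to a Single Sample}\label{sec:sample}

In the single-sample model, the valuation of bidder $i$ is drawn independently from an unknown distribution $\mathcal D_i$ over subadditive valuations. The algorithm first receives one independent sample from each $\mathcal D_i$. The bidders then arrive in an arbitrary order, and the benchmark is the expected optimal welfare. We adapt Algorithm~\ref{alg:main} using the reduction of \cite{AKW14}.

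Add zero bidders so that $10$ divides $n$, and set $c=4n/10$, $a=n/10$ and $\eps=1/200$. The algorithm draws its own uniformly random list of the bidders. The first $2c$ bidders on the list form the pool, and the others are $i_1,\dots,i_{2a}$. It uses the real valuations of $i_{a+1},\dots,i_{2a}$. For all other bidders it uses the samples, and these bidders receive nothing.

Define $T_t$ and $q_t$ as in Algorithm~\ref{alg:main}. The thresholds $\theta_j=\max_{u\le a}q_{u,j}$ can be computed before anyone arrives. When a bidder $i_t$ with $t>a$ arrives, the algorithm computes $T_t$ and $q_t$, and gives her every unsold item $j\in T_t$ with $q_{t,j}>\theta_j$.

\begin{theorem}
This algorithm is $1/41$-competitive in the single-sample model, for every arrival order.
\end{theorem}

\begin{proof}
The profile of valuations used by the algorithm has distribution $\prod_i\mathcal D_i$ and is independent of the random list. Condition on this profile, and let $\opt$ be its optimal welfare. The triples $(i_t,T_t,q_t)$ are distributed as in Section~\ref{sec:alg}, so they are exchangeable. Inequality \eqref{eq:V} and Lemma~\ref{lem:conflict} apply, since their proofs do not use the particular value of $c$.

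Fix $t>a$. Let $p_j=\max_{u\ne t}q_{u,j}$ and $W=\{j\in T_t:q_{t,j}>p_j\}$. Since $c=4a$, Lemmas~\ref{lem:score} and~\ref{lem:conflict} give
\[
\E[v_{i_t}(W)]\ge\big(\tfrac12-\eps\big)V+\Big(1-\frac{2(2a-1)}c\Big)Q\ge\big(\tfrac12-\eps\big)V .
\]
If $j\in W$ and $\theta_j=p_j$, then $i_t$ is the only bidder whose score for $j$ exceeds $\theta_j$. She therefore receives $j$ in every arrival order.

The index set $[2a]\setminus\{t\}$ is covered by two sets of size $a$, and permuting its triples changes neither $i_t$ nor $W$. As in Lemma~\ref{lem:cover}, subadditivity and exchangeability give
\[
\E\big[v_{i_t}(\{j\in W:\theta_j=p_j\})\big]\ge\tfrac12\E[v_{i_t}(W)].
\]
Summing over the $a$ values of $t$, the expected welfare is at least
\[
\frac a2\big(\tfrac12-\eps\big)V\ge\frac1{20}\cdot\frac{99}{200}\cdot\opt\ge\frac{\opt}{41}.
\]
Taking the expectation over the profile proves the theorem.
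\end{proof}

\end{document}
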